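\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vac}{\mathbf 1}
\newcommand{\gL}{\mathfrak L}
\newcommand{\gh}{\mathfrak h}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Root systems in lattice vertex algebras]
{A short classification of root systems in lattice vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roitman's classification of the finite root
systems of conformal subalgebras in the vertex superalgebra
$V_\Lambda$ of a positive definite integer lattice. Exponentiating the
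zero mode of a quadratic bosonic field yields an integrality condition
on triples of roots, and the list of root systems follows from it by
Euclidean geometry. We then treat degenerate lattices, where we
correct the known description of finite root systems.
\end{abstract}

\maketitle

\section*{Introduction}

Frenkel and Kac \cite{fk} and Segal \cite{segal} found that the vertex
operators attached to a simply-laced root system generate an affine
Lie algebra. The roots in their construction have norm (that is,
square length) 2. Vectors of norm 1 give free fermions
\cite{frenkel,go}, and a vector of norm 3 gives the $N=2$
superconformal algebra \cite{waterson}.

Roitman \cite{roitman} asked which other finite sets of vectors behave
in this way. In the lattice vertex superalgebra
$V_\Lambda=\bigoplus_\lambda V_\lambda$ he considered the conformal
subalgebras $\gL$ such that
\begin{itemize}
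\item $\gL$ is the sum of the spaces $\gL_\lambda=\gL\cap V_\lambda$;
\item the set $\Delta=\{\lambda\ne0\mid\gL_\lambda\ne0\}$ is finite
and $\Delta=-\Delta$;
\item the Heisenberg conformal algebra preserves $\gL$.
\end{itemize}
His main theorem \cite[Theorem 2]{roitman} says that for positive
definite $\Lambda$ the indecomposable sets $\Delta$ are those of types
$A$-$D$-$E$, $B$, $C$, $BC$, $B^0$ and $B'_1$.

The proof in \cite{roitman}, which is the only one we know of, goes
through ranks 1 and 2. Roots of norm 4 are treated by identifying a
Tits--Kantor--Koecher algebra inside $V_\Z$. Roots of norm at least 5
are excluded by proving that $\mathcal W_{1+\infty}$ is a maximal
conformal subalgebra of the Heisenberg vertex algebra, which takes the
representation theory of $\widehat{gl}_\infty$. In rank 2 the possible
Gram matrices are examined one at a time, and the exclusions are left
to the reader.

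We replace these steps by a single computation. Suppose that
$\alpha,\lambda,\mu$ are roots and that $\lambda+\mu$ is neither a root
nor zero. Put $p=(\alpha|\lambda)(\alpha|\mu)/(\alpha|\alpha)$. We show
that for $d=1,3$ the series
$$
\exp\Bigl(-p\sum_{k\ge1}\frac{(dk-1)!}{k!}\,t^k\Bigr)
$$
is a polynomial as soon as $(\alpha|\alpha)\ge d+2$. For $d=1$ it is
$(1-t)^p$, so $p$ is a non-negative integer. For $d=3$ the sum
diverges, so $p=0$. These conditions give the classification in all
ranks at once. Besides the basic formulas for lattice vertex algebras
we use only the classical theory of finite root systems. The
maximality theorem and the identification of the rank 1 algebras in
\cite{roitman} are not needed, and we do not reprove them.

Some ingredients are borrowed. It was observed in
\cite[\S4.2]{roitman} that norms $\ge5$ are distinguished by the
appearance of a new element of weight 4. The modes of quadratic
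bosonic fields are well known, see e.g.\ \cite{bloch}. The algebras
that realize the root systems come from the papers cited above; for
conformal algebras of quadratic fermionic fields see also \cite{xu}.
What we believe to be new is Proposition~\ref{prop:key}, the deduction
of the classification from it, and the correction in
\S\ref{sec:finite}.

In \S\ref{sec:conformal} we recall the definitions and show that every
set on the list is a root system. The integrality condition is proved
in \S\ref{sec:quadratic}, and the proof of the main theorem is
completed in \S\ref{sec:posdef}. The rest is a supplement on
degenerate lattices. In \S\ref{sec:finite} we determine all finite
root systems, some of which are missing from
\cite[Theorem 3]{roitman}. In \S\ref{sec:ears} we recover
\cite[Theorem 4]{roitman}.

The ground field $\Bbbk$ is any field of characteristic 0, and
$\Z_+=\{0,1,2,\ldots\}$.

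\section{Conformal and vertex algebras}
\label{sec:conformal}

The facts in \S\ref{sec:subalg}--\S\ref{sec:lattice} are standard, see
\cite{kac}.

\subsection{Conformal subalgebras}
\label{sec:subalg}
Let $V$ be a vertex superalgebra with vacuum $\vac$, translation
operator $D$ and fields $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. The operator
$D$ is a derivation of all products, $(Da)_{(n)}=-n\,a_{(n-1)}$, and
\begin{align}
a_{(n)}b&=\pm\sum_{i\ge0}\frac{(-1)^{n+i}}{i!}\,D^i(b_{(n+i)}a),
\label{fl:qs}\\
[a_{(m)},b_{(n)}]&=\sum_{i\ge0}\binom mi\,(a_{(i)}b)_{(m+n-i)},
\label{fl:comm}
\end{align}
where the sign depends on the parities of $a$ and $b$.

For $\Z/2$-graded subspaces $U,W\subset V$ let $[U,W]$ be the
$\Bbbk[D]$-span of the products $u_{(n)}w$ with $u\in U$, $w\in W$ and
$n\ge0$. The rules above give
$$
[U,W]=[W,U]=\bigl[\,\Bbbk[D]U,\ \Bbbk[D]W\,\bigr].
$$
A {\it conformal subalgebra} is a $\Z/2$-graded $\Bbbk[D]$-submodule
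$\gL$ with $[\gL,\gL]\subset\gL$. Thus $\Bbbk[D]U$ is a conformal
subalgebra whenever it contains $[U,U]$.

\subsection{Lattice vertex algebras}
\label{sec:lattice}
Let $\Lambda$ be a lattice with a symmetric integer-valued form,
possibly degenerate, and let $\gh=\Bbbk\otimes\Lambda$. The Heisenberg
operators $h(n)$, $h\in\gh$, $n\in\Z$, satisfy
$[h(m),h'(n)]=m\,(h|h')\,\delta_{m,-n}$. Those with $n<0$ generate a
polynomial algebra $S$, graded by $\deg h(-j)=j$. We have
$$
V_\Lambda=\bigoplus_{\lambda\in\Lambda}V_\lambda,\qquad
V_\lambda=S\,v_\lambda,\qquad
h(n)\,v_\lambda=\delta_{n,0}\,(h|\lambda)\,v_\lambda\quad(n\ge0).
$$
All products respect the $\Lambda$-grading, and the parity of
$V_\lambda$ is that of $(\lambda|\lambda)$. The {\it weight} of
$Pv_\lambda$ is $\deg P+\frac12(\lambda|\lambda)$. The weight of
$a_{(n)}b$ is the sum of the weights of $a$ and $b$ minus $n+1$.

We identify $V_0$ with $S$, so that $v_0=\vac$. On $V_0$ the operator
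$D$ is the derivation $h(-j)\mapsto j\,h(-j-1)$. The field of $h(-j)$
is $h^{(j-1)}(z)/(j-1)!$, where $h(z)=\sum_n h(n)z^{-n-1}$, and the
field of a monomial is the normally ordered product of the fields of
its factors. The field of $v_\mu$ acts by
\begin{equation}\label{fl:vertex}
Y(v_\mu,z)\,Pv_\lambda=\varepsilon(\mu,\lambda)\,z^{(\lambda|\mu)}
\exp\Bigl(\sum_{j\ge1}\frac{\mu(-j)}j\,z^j\Bigr)\,
\widetilde P\,v_{\lambda+\mu}.
\end{equation}
Here $\varepsilon$ is a cocycle with values $\pm1$, and $\widetilde P$
is the result of substituting $h(-j)-(h|\mu)z^{-j}$ for each $h(-j)$
in $P$.

Let $\chi_\mu:S\to\Bbbk$ be the algebra homomorphism
$h(-j)\mapsto-(h|\mu)$. If $P$ is homogeneous of degree $m$, then the
coefficient of $z^{(\lambda|\mu)-m}$ in \eqref{fl:vertex} is
\begin{equation}\label{fl:lowest}
(v_\mu)_{(m-(\lambda|\mu)-1)}\,Pv_\lambda
=\pm\chi_\mu(P)\,v_{\lambda+\mu}.
\end{equation}

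Another choice of $\varepsilon$ only changes the signs of the vectors
$v_\lambda$. A sublattice gives a vertex subalgebra, and an orthogonal
sum of lattices gives a tensor product.

\subsection{Root systems}
\label{sec:rootsys}
A set $\Delta=-\Delta\subset\Lambda\smallsetminus\{0\}$ is a
{\it root system} if there is a conformal subalgebra $\gL$ with
\begin{equation}\label{fl:L}
\{v_\lambda\mid\lambda\in\Delta\}\ \subset\ \gL\ \subset\
V_0\oplus\bigoplus_{\lambda\in\Delta}V_\lambda.
\end{equation}
One can then take for $\gL$ the subalgebra generated by the
$v_\lambda$, $\lambda\in\Delta$. So this is the notion used in
\cite[Proposition 1 and Theorem 2]{roitman}, and it depends only on
the pair $\Delta\subset\Z\Delta$. If $\Lambda$ is positive definite,
every subalgebra with the three properties listed in the Introduction
satisfies \eqref{fl:L}. Indeed, the operators $h(j)$, $j>0$, then
include all partial derivatives on $S$, so a non-zero subspace of
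$V_\lambda$ stable under them contains $v_\lambda$.

Formula \eqref{fl:lowest} with $P=1$ shows that in any root system
\begin{equation}\tag{R1}
\lambda,\mu\in\Delta,\quad(\lambda|\mu)<0
\quad\Longrightarrow\quad\lambda+\mu\in\Delta\cup\{0\}.
\end{equation}

For positive definite $\Lambda$ we call $\Delta\ne\emptyset$
{\it indecomposable} if it is not a union of two non-empty orthogonal
subsets. In \cite{roitman} the two (symmetric) parts are instead
required to have no sum $\alpha+\beta$ in $\Delta$. This is
equivalent. Such parts are orthogonal by (R1). Conversely, if the
parts are orthogonal, then $\alpha+\beta$ lies in neither, since it is
orthogonal to neither $\alpha$ nor $\beta$.

\subsection{Examples}
\label{sec:examples}
Let $e_1,\ldots,e_n$ be orthonormal, $n\ge1$. Consider the following
sets, where $i\ne j$:
\begin{center}
\begin{tabular}{rl}
$A$-$D$-$E$:& the usual systems $A_n$, $D_n$ $(n\ge4)$, $E_6,E_7,E_8$,
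of norm 2;\\
$B^0_n$:& $\{\pm e_i,\ e_i-e_j\}$;\\
$B_n$:& $\{\pm e_i,\ \pm e_i\pm e_j\}$;\\
$C_n$:& $\{\pm2e_i,\ \pm e_i\pm e_j\}$;\\
$BC_n$:& $B_n\cup C_n$;\\
$B'_1$:& $\{\pm\alpha\}$ with $(\alpha|\alpha)=3$.
\end{tabular}
\end{center}
Note that $B_1=B_1^0$. We check that all these sets are root systems.

\subsubsection{Types $A$-$D$-$E$, $B^0$ and $B$}
Let $U$ be spanned by $\vac$, the $h(-1)$ and the $v_\lambda$,
$\lambda\in\Delta$. This is the part of weight $\le1$ of the
right-hand side of \eqref{fl:L}. Products $u_{(m)}w$ with $u,w\in U$
and $m\ge0$ again have weight $\le1$. By \eqref{fl:vertex},
$(v_\mu)_{(m)}v_\lambda=0$ unless $(\lambda|\mu)<0$, and these sets
satisfy (R1). Hence the products lie in $U$, and we take
$\gL=\Bbbk[D]U$.

\subsubsection{Type $B'_1$}
Let $U\subset V_{\Z\alpha}$ be spanned by $\vac$, $\alpha(-1)$,
$v_{\pm\alpha}$ and the Virasoro element
$\omega=\frac16\alpha(-1)^2$. Then $\gL=\Bbbk[D]U$ contains all
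elements of $V_{\Z\alpha}$ of weight $\le2$. The first four vectors
have weight $\le\frac32$, so their non-negative products have weight
$\le2$. Also $\omega_{(0)}=D$, and $\omega_{(m)}$ does not raise the
weight for $m\ge1$. Thus $[U,U]\subset\gL$.

\subsubsection{Types $C$ and $BC$}
Let $F\subset V_{\Z^n}$ be the $\Bbbk[D]$-span of the fermions
$v_{\pm e_i}$. Let $Q$ be the span of all $x_{(-1)}y$ with
$x,y\in F$; it is $D$-stable. By \eqref{fl:vertex} we have
$[F,F]\subset\Bbbk\vac$. For $x,y,w\in F$ and $m\ge0$, formula
\eqref{fl:comm} gives $w_{(m)}(x_{(-1)}y)\in\Bbbk x+\Bbbk y$, so
$[Q,F]\subset F$. For $q\in Q$ it then gives
$$
q_{(m)}(x_{(-1)}y)=x_{(-1)}(q_{(m)}y)
+\sum_{i=0}^m\binom mi(q_{(i)}x)_{(m-1-i)}\,y\ \in\ \Bbbk\vac+Q.
$$
So $\Bbbk\vac+Q$ and $\Bbbk\vac+F+Q$ are conformal subalgebras. For
orthogonal $\lambda,\mu\in\{\pm e_1,\ldots,\pm e_n\}$ we have
$(v_\mu)_{(-1)}v_\lambda=\pm v_{\lambda+\mu}$, and for any such
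$\lambda$ we have $(Dv_\lambda)_{(-1)}v_\lambda=\pm v_{2\lambda}$.
Hence the two subalgebras satisfy \eqref{fl:L} for $C_n$ and $BC_n$
respectively.

\section{Quadratic bosonic fields}
\label{sec:quadratic}

In this section $\Delta$ is any root system and $\gL$ is as in
\eqref{fl:L}. Fix $\alpha\in\Delta$ and write $N=(\alpha|\alpha)$ and
$a_j=\alpha(-j)$.

\subsection{Two elements of $\gL$}

\begin{lemma}\label{lem:quadratic}
If $N\ge3$ then $a_1^2\in\gL$. If $N\ge5$ then $a_1a_3\in\gL$.
\end{lemma}

\begin{proof}
Write $\exp\bigl(\sum_j a_jz^j/j\bigr)=\sum_m s_mz^m/m!$. By
\eqref{fl:vertex},
$(v_\alpha)_{(N-1-m)}v_{-\alpha}=\pm s_m/m!$, so $s_m\in\gL$ for
$m<N$. We have $s_1=a_1$ and
\begin{align*}
s_2&=a_1^2+a_2=a_1^2+Da_1,\\
s_3&=a_1^3+3a_1a_2+2a_3=a_1^3+\tfrac32D(a_1^2)+D^2a_1,\\
s_4&=a_1^4+6a_1^2a_2+3a_2^2+8a_1a_3+6a_4\\
   &=a_1^4+2a_1a_3+2D(a_1^3)+\tfrac32D^2(a_1^2)+D^3a_1.
\end{align*}
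Thus $a_1^2\in\gL$ if $N\ge3$. If $N\ge5$, then $\gL$ also contains
$a_1^3$ and $a_1^4+2a_1a_3$. The contraction of $\alpha(z)$ with
$\alpha(w)$ is $N(z-w)^{-2}$, so Wick's formula reads
$$
\no{\alpha(z)^3}\ \no{\alpha(w)^3}\ \sim\
\frac{9N\,\no{\alpha(z)^2\alpha(w)^2}}{(z-w)^2}
+\frac{18N^2\,\no{\alpha(z)\alpha(w)}}{(z-w)^4}
+\frac{6N^3}{(z-w)^6}.
$$
Expanding at $z=w$ and taking the coefficient of $(z-w)^{-2}$, we get
$$
(a_1^3)_{(1)}\,a_1^3=9N\,(a_1^4+2Na_1a_3)\in\gL.
$$
Hence $2(N-1)\,a_1a_3\in\gL$.
\end{proof}

\subsection{The integrality condition}

\begin{proposition}\label{prop:key}
Every root system $\Delta$ has the following property.
\begin{itemize}
\item[\rm(R2)]
Let $\alpha,\lambda,\mu\in\Delta$ with $(\alpha|\alpha)\ge3$ and
$\lambda+\mu\notin\Delta\cup\{0\}$. Then
$$
p=\frac{(\alpha|\lambda)(\alpha|\mu)}{(\alpha|\alpha)}\in\Z_+,
$$
and $p=0$ if $(\alpha|\alpha)\ge5$.
\end{itemize}
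\end{proposition}

\begin{proof}
Let $d\in\{1,3\}$ and $N\ge d+2$. By Lemma~\ref{lem:quadratic}, $\gL$
is stable under
$$
(a_1a_d)_{(0)}
=\operatorname{Res}_z\frac{\no{\alpha(z)\,\alpha^{(d-1)}(z)}}{(d-1)!}
=\sum_{j\in\Z}\binom{j+d-1}{d-1}\no{\alpha(-j-d)\,\alpha(j)}\,.
$$
The binomial coefficient vanishes for $-d<j<0$ and is unchanged by
$j\mapsto-j-d$. So this operator is a non-zero multiple of
$$
T=\frac1N\sum_{j\ge0}\frac{(j+d-1)!}{j!}\,\alpha(-j-d)\,\alpha(j).
$$
Put $b_j=(j-1)!\,a_j$. On $V_\lambda=Sv_\lambda$ the term $j=0$ of $T$
is multiplication by $(\alpha|\lambda)\,b_d/N$. The other terms form a
derivation $\partial$ of $S$ with $\partial b_j=b_{j+d}$. Therefore
\begin{equation}\label{fl:flow}
e^{tT}v_\lambda=\exp\Bigl(\frac{(\alpha|\lambda)}N
\sum_{k\ge1}\frac{b_{dk}}{k!}\,t^k\Bigr)\,v_\lambda,
\end{equation}
since both sides are formal power series solutions of $u'(t)=Tu(t)$,
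$u(0)=v_\lambda$.

The coefficient of $t^k$ in \eqref{fl:flow} is an element
$P_kv_\lambda\in\gL$, with $P_k$ homogeneous of degree $dk$. If
$dk>(\lambda|\mu)$, then \eqref{fl:lowest} shows that
$\chi_\mu(P_k)\,v_{\lambda+\mu}\in\gL$. As
$\lambda+\mu\notin\Delta\cup\{0\}$, this forces $\chi_\mu(P_k)=0$.
Hence
$$
G_d(t)=\sum_{k\ge0}\chi_\mu(P_k)\,t^k
=\exp\Bigl(-p\sum_{k\ge1}\frac{(dk-1)!}{k!}\,t^k\Bigr)
$$
is a polynomial. It has rational coefficients and constant term 1.

Since $G_1(t)=(1-t)^p$, we get $p\in\Z_+$. If $N\ge5$, then $G_3$ is a
polynomial, so the series $\log G_3(t)$ converges for small real $t$.
But $\sum_k(3k-1)!\,t^k/k!$ diverges for every $t\ne0$. Thus $p=0$.
\end{proof}

\section{Classification of root systems}

\subsection{Positive definite lattices}
\label{sec:posdef}

\begin{theorem}[{Roitman \cite[Theorem 2]{roitman}}]\label{thm:pd}
A finite subset $\Delta$ of a positive definite integer lattice
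$\Lambda$ is an indecomposable root system if and only if it is of one
of the types $A$-$D$-$E$, $B^0_n$, $B_n$, $C_n$, $BC_n$, $B'_1$ listed
in \S\ref{sec:examples}.
\end{theorem}

\begin{proof}
The listed sets are indecomposable, and they are root systems by
\S\ref{sec:examples}. For the converse we use only that
$\Delta=-\Delta$ is finite and indecomposable and satisfies (R1) and
(R2).

\smallskip
{\it Step 1: all norms are at most $4$.}
If $\alpha$ is a root of maximal norm, then $2\alpha\notin\Delta$.
Taking $\lambda=\mu=\alpha$ in (R2) gives $p=(\alpha|\alpha)\ne0$, so
$(\alpha|\alpha)\le4$.

\smallskip
{\it Step 2: roots of norm $3$.}
Let $\alpha$ be a root of norm 3, and suppose that
$m=(\alpha|\lambda)>0$ for a root $\lambda\ne\alpha$. Replacing
$\lambda$ by $2\lambda$ if the latter is a root, we may assume that
$2\lambda\notin\Delta$. Then (R2) with $\mu=\lambda$ gives
$3\mid m^2$. By the Cauchy--Schwarz inequality
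$m^2\le3(\lambda|\lambda)\le12$. So $m=3$, and $(\lambda|\lambda)=4$
because $\lambda\ne\alpha$. Exchanging the roles of $\alpha$ and
$\lambda$ we get $4\mid m^2$, a contradiction. Thus $\alpha$ is
orthogonal to all roots other than $\pm\alpha$, and $\Delta$ is of
type $B'_1$.

From now on all norms are 1, 2 or 4.

\smallskip
{\it Step 3: all roots have norm $2$.}
In this case $(\alpha|\beta)\in\{0,\pm1\}$ for roots
$\beta\ne\pm\alpha$. By (R1), $\Delta$ is stable under the reflections
$\beta\mapsto\beta-(\alpha|\beta)\alpha$. So it is an irreducible
simply-laced root system in the usual sense, and these are of type
$A$-$D$-$E$ \cite[\S11.4]{humphreys}.

\smallskip
{\it Step 4: roots of norm $1$ or $4$.}
Suppose that there is such a root. Call a unit vector
$e\in\Q\otimes\Lambda$ an {\it axis} if $e\in\Delta$ or
$2e\in\Delta$. Let $e$ be an axis, let $\lambda$ be a root not
proportional to $e$ with $(\lambda|e)>0$, and put $f=\lambda-e$. We
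claim that $f$ is a unit vector orthogonal to $e$, and that
\begin{equation}\label{fl:axes}
e\in\Delta\ \Longrightarrow\ f\in\Delta,\qquad\quad
2e\in\Delta\ \Longrightarrow\ 2f,\ f-e\in\Delta.
\end{equation}

By Cauchy--Schwarz, $(\lambda|e)<2$. If $e\in\Delta$, then
$(\lambda|e)=1$, and by (R1) $f$ is a root of norm
$(\lambda|\lambda)-1$. This is possible only for
$(\lambda|\lambda)=2$, as claimed.

If $2e\in\Delta$, put $m=(\lambda|2e)\in\{1,2,3\}$. By (R1),
$\mu=\lambda-2e=f-e$ is a root. Since $(2e|\lambda)(2e|\mu)=m(m-4)<0$,
(R2) shows that $\lambda+\mu=2f$ is a root. Now
$(f|f)=(\lambda|\lambda)-m+1$ is a positive integer, so it equals 1 by
Step 1. Hence $(\lambda|\lambda)=m$ and $(\mu|\mu)=4-m$. Neither is 3,
so $m=2$. This proves the claim.

\smallskip
{\it Step 5: conclusion.}
By the claim, a root that is neither proportional nor orthogonal to an
axis has norm 2 and is a sum of two orthogonal axes. In particular the
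axes are $\pm e_1,\ldots,\pm e_n$ with the $e_i$ orthonormal, and each
root either lies in $BC_n$ or is orthogonal to all $e_i$. By
indecomposability $\Delta\subset BC_n$.

Join $i$ and $j$ by an edge if $\Delta$ contains $e_i+e_j$ or
$e_i-e_j$. This graph is connected, again by indecomposability. By
\eqref{fl:axes}, $\Delta$ contains all or none of the $e_i$, and all
or none of the $2e_i$. Change the signs of the $e_i$ so that
$e_i-e_j\in\Delta$ along the edges of a spanning tree. Then (R1),
applied along paths, gives $e_i-e_j\in\Delta$ for all $i\ne j$. If
$e_i+e_j\in\Delta$ and $k\ne i,j$, then (R1) gives
$e_k+e_j=(e_k-e_i)+(e_i+e_j)\in\Delta$. So $\Delta$ contains all or
none of the $e_i+e_j$, $i\ne j$.

If no $2e_i$ is a root, we obtain $B_n^0$ or $B_n$. Otherwise
\eqref{fl:axes} with $e=e_i$ and $f=-e_j$ shows that all $e_i+e_j$ are
roots, and we obtain $C_n$ or $BC_n$.
\end{proof}

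\subsection{Finite root systems in arbitrary lattices}
\label{sec:finite}
Now let the form be arbitrary. Put $E=\Q\otimes\Lambda$, let $E_0$ be
the radical of the form on $E$, and let $\ol\Delta$ be the set of
non-zero images of roots in $E/E_0$. The idea of the next lemma is
taken from \cite[\S4.6]{roitman}.

\begin{lemma}\label{lem:shift}
Let $\alpha$, $\alpha+\delta$ and $\lambda$ belong to a root system
$\Delta$, where $\delta\in E_0$, $(\alpha|\alpha)\ge2$ and
$(\alpha|\lambda)\ne0$. Then $\lambda+\delta\in\Delta$.
\end{lemma}

\begin{proof}
By \eqref{fl:vertex}, $\gL$ contains
$u=(v_{\alpha+\delta})_{((\alpha|\alpha)-2)}\,v_{-\alpha}
=\pm(\alpha+\delta)(-1)\,v_\delta$. By \eqref{fl:lowest},
$(v_\lambda)_{(0)}u=\pm(\alpha|\lambda)\,v_{\lambda+\delta}$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $\Delta=-\Delta\subset\Lambda\smallsetminus\{0\}$ be a finite set
spanning $\Lambda$. Then $\Delta$ is a root system if and only if
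there is an orthogonal decomposition
$E=E_0\oplus E_1\oplus\dots\oplus E_r$, in which each $E_c$, $c\ge1$,
is positive definite and spanned by a system $\Phi_c$ from
Theorem~\ref{thm:pd}, and
$\Delta=\Delta_0\cup\Delta_1\cup\dots\cup\Delta_r$, where:
\begin{itemize}
\item[\rm(a)] if $\Phi_c$ has no roots of norm $1$, then
$\Delta_c=\Phi_c$;
\item[\rm(b)] otherwise $\Delta_c$ is obtained from $\Phi_c$ by
replacing the roots $\pm e_i$ with the vectors $\pm(e_i+\sigma)$,
$\sigma\in\Sigma_c$. Here $\Sigma_c\subset E_0$ is finite and
non-empty, and $\Sigma_c=-\Sigma_c$ unless $\Phi_c$ is of type
$B_n^0$, $n\ge1$;
\item[\rm(c)] $\Delta_0\subset E_0$, and $\Delta_0$ contains all
non-zero differences of two elements of the same $\Sigma_c$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Delta$ be a finite root system. We first show that the form is
positive semi-definite, arguing as in \cite[\S4.1]{roitman}. No root
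$\lambda$ has negative norm, since (R1) would make all $2^k\lambda$
roots. If $x\in\Lambda$ is written as a sum of as few roots as
possible, then by (R1) no two summands have a negative product. So
$(x|x)\ge0$.

Properties (R1) and (R2) pass to $\ol\Delta$ and to its indecomposable
components. By the proof of Theorem~\ref{thm:pd}, each component
$\Phi$ is on the list. Let $R\subset\Phi$ be the set of roots of norm
$\ge2$. It is empty or a reduced root system in the usual sense. Each
element of $R$ has only one lift to $\Delta$: two lifts $\alpha$ and
$\alpha+\delta$ would give roots $\alpha+k\delta$ for all $k\ge0$, by
Lemma~\ref{lem:shift}.

If three elements of $R$ add up to zero, two of them have a negative
product, so by (R1) their lifts add up to zero as well. A non-simple
positive root is the sum of a positive root and a simple one
\cite[\S10.2]{humphreys}. Hence the lifting of $R$ agrees with the
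linear map determined by the lifts of the simple roots. Extend this
map to a linear section $\Q\Phi\to E$, and identify $\Phi$ with its
image. The images of these sections are the spaces $E_c$.

For $e\in\Phi$ of norm 1 put
$\Sigma(e)=\{\sigma\in E_0\mid e+\sigma\in\Delta\}$, so that
$\Sigma(-e)=-\Sigma(e)$. If $e,f\in\Phi$ have norm 1 and
$e-f\in\Phi$, then (R1) applied to $e-f$ and $f+\sigma$ gives
$\Sigma(f)\subset\Sigma(e)$, and by symmetry these sets are equal.
Thus all $\Sigma(e_i)$ coincide, and they coincide with the
$\Sigma(-e_i)$ unless $\Phi=B_n^0$. This proves (a) and (b). For (c)
apply (R1) to $e_1+\sigma$ and $-e_1-\sigma'$.

Conversely, let $\Delta$ be of the stated form. Let
$\Lambda_0\subset E_0$ be the lattice spanned by $\Delta_0$ and all
$\Sigma_c$. We work in
$V_{\Z\Phi_1}\otimes\dots\otimes V_{\Z\Phi_r}\otimes A$, where
$A=V_{\Lambda_0}=\bigoplus_\sigma A_\sigma$. The fields of $A$ involve
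no negative powers of $z$, so
$$
[U\otimes A_\sigma,\,W\otimes A_\tau]\subset
[U,W]\otimes A_{\sigma+\tau}.
$$
Let $\gL^c\subset V_{\Z\Phi_c}$ be the subalgebra constructed in
\S\ref{sec:examples}. In case (b) its odd part is $F^+\oplus F^-$,
where $F^\pm=\sum_i\Bbbk[D]v_{\pm e_i}$. Replace this odd part by
$$
M^c=\sum_{\sigma\in\Sigma_c}
\bigl(F^+\otimes A_\sigma+F^-\otimes A_{-\sigma}\bigr).
$$
The even part of $\gL^c$ preserves $M^c$: either
$\Sigma_c=-\Sigma_c$, or the type is $B^0_n$ and the even part
preserves $F^+$ and $F^-$ separately. Since $[F^\pm,F^\pm]=0$ and
$[F^+,F^-]\subset\Bbbk\vac$, condition (c) places $[M^c,M^c]$ in the
central subspace $Z=A_0+\sum_{\delta\in\Delta_0}A_\delta$. Spaces with
different indices $c$ commute. So the sum of $Z$ and of all the spaces
$\gL^c$, modified in this way, is a conformal subalgebra satisfying
\eqref{fl:L}.
\end{proof}

\begin{remark}
Taking $\Phi_1=BC_1$ and $\Sigma_1=\{\pm\sigma\}$ with $\sigma\ne0$,
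we get the finite root system
$$
\{\pm2e_1,\ \pm e_1\pm\sigma,\ \pm2\sigma\}.
$$
It is indecomposable in the sense of \cite{roitman}, and it is a
counterexample to \cite[Lemma 9 and Theorem 3]{roitman}, which allow
only the types $B$ and $B^0$ in a degenerate lattice. It is generated
by the pair of vectors in \cite[Proposition 3(viii)]{roitman}, whose
root system is stated there to be infinite. Moreover, in type $B^0$
the set $\Sigma_c$ need not have a center of symmetry; one can take
$\{0,\sigma,3\sigma\}$.
\end{remark}

\subsection{Extended affine root systems}
\label{sec:ears}
Finally, let $\Lambda$ be positive semi-definite, and let $\Delta$ be
a root system that is not necessarily finite. Put
$\Delta_0=\Delta\cap E_0$ and
$\Delta^\times=\Delta\smallsetminus\Delta_0$.

\begin{theorem}[{Roitman \cite[Theorem 4]{roitman}}]\label{thm:spd}
Suppose that $\ol\Delta$ is indecomposable and has no roots of norm
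$1$, and that every element of $\Delta_0$ is a difference of two
elements of $\Delta^\times$. Then
$\Delta+\Delta_0\subset\Delta\cup\{0\}$.
\end{theorem}

\begin{proof}
Let $\delta\in\Delta_0$. The set of $\lambda\in\Delta^\times$ with
$\lambda+\delta\in\Delta$ is non-empty. By Lemma~\ref{lem:shift} it
contains every root that is not orthogonal to one of its elements, so
it is all of $\Delta^\times$. If also $\delta'\in\Delta_0$, take any
$\lambda\in\Delta^\times$. Then $\lambda+\delta+\delta'$ is a root,
and (R1) applied to it and $-\lambda$ gives
$\delta+\delta'\in\Delta\cup\{0\}$.
\end{proof}

\end{document}
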